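\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\cE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A simpler proof of the asymptotic Faudree--Lehel bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{irregularity strength} $s(G)$ of a graph $G$ is the smallest $k$ for which the edges can be given weights from $\{1,\dots,k\}$ so that no two vertices have the same sum of incident weights. Faudree and Lehel conjectured that $s(G)\le n/d+O(1)$ for $d$-regular graphs on $n$ vertices with $d\ge2$. Przyby{\l}o and Wei proved that, for fixed $\beta\in(0,1/4)$ and large $d$, one has $s(G)<\frac nd(1+14d^{-\beta})+28$, and $s(G)<n/d+28$ if $d^{1+\beta}\ge n$. We give a simpler proof of both statements, through the slightly stronger bound $s(G)<\frac nd\big(1+23(\frac{\ln d}{d})^{1/4}\big)+4$. It consists of one application of the symmetric local lemma, an averaging argument and a greedy choice.
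\end{abstract}

\section{Introduction}

Let $G$ be a simple graph on $n$ vertices. Given $f:E(G)\to\mathbb Z$, we call $f(uv)$ the \emph{weight} of the edge $uv$, and $f^V(v)=\sum_{u\in N(v)}f(uv)$ the \emph{weight} of the vertex $v$. The \emph{irregularity strength} $s(G)$ is the smallest $k$ such that $f^V$ is injective for some $f:E(G)\to\{1,\dots,k\}$, and is infinite if there is no such $k$.

The parameter goes back to Chartrand, Jacobson, Lehel, Oellermann, Ruiz and Saba~\cite{CJLORS}. If $G$ is $d$-regular, then its $n$ distinct vertex weights must fit between $d$ and $kd$, so $s(G)\ge(n+d-1)/d$. In 1987 Faudree and Lehel proposed that this count is accurate up to an additive constant.

\begin{conjecture}[\cite{FL}]\label{conj}
For some absolute constant $C$, every $d$-regular graph $G$ on $n$ vertices with $d\ge2$ satisfies $s(G)\le n/d+C$.
\end{conjecture}

Bounds of order $n/d$ were obtained for restricted ranges of $d$ by Frieze, Gould, Karo\'nski and Pfender~\cite{FGKP} and by Cuckler and Lazebnik~\cite{CL}, and then for all $d$ by Przyby{\l}o~\cite{Plin}. Kalkowski, Karo\'nski and Pfender~\cite{KKP} lowered the bound to $6\lceil n/d\rceil$. The leading constant $1$ was reached by Przyby{\l}o~\cite{Pasy} for $\ln^{1+\epsilon}n\le d\le n/\ln^{\epsilon}n$, and the following theorem removed this restriction.

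\begin{theorem}[Przyby{\l}o and Wei~\cite{PW}]\label{thm:PW}
Let $0<\beta<1/4$ and let $d$ be sufficiently large in terms of $\beta$. Then every $d$-regular graph $G$ on $n$ vertices satisfies
\[
s(G)<\frac nd\left(1+\frac{14}{d^{\beta}}\right)+28 .
\]
If moreover $d^{1+\beta}\ge n$, then $s(G)<n/d+28$.
\end{theorem}

A much longer paper by the same authors~\cite{PWlong} treats graphs that need not be regular. For regular graphs, the proof in~\cite{PW} is the simplest one we know of. The purpose of this note is to give a simpler one, which also improves the error terms a little.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ such that every $d$-regular graph $G$ on $n$ vertices with $d\ge d_0$ satisfies
\[
s(G)<\frac nd\left(1+23\Big(\frac{\ln d}{d}\Big)^{1/4}\right)+4 .
\]
\end{theorem}

Both parts of Theorem~\ref{thm:PW} follow, as do their versions for arbitrary degree in~\cite{PW}.

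\begin{corollary}\label{cor:large}
Let $0<\beta<1/4$ and let $d$ be sufficiently large in terms of $\beta$. Then every $d$-regular graph $G$ on $n$ vertices satisfies $s(G)<\frac nd(1+d^{-\beta})+4$. If moreover $d^{1+\beta}\ge n$, then $s(G)<n/d+5$.
\end{corollary}

\begin{corollary}\label{cor:all}
For each $0<\beta<1/4$ there is a constant $C$ such that every $d$-regular graph $G$ on $n$ vertices with $d\ge2$ satisfies $s(G)<\frac nd(1+Cd^{-\beta})+4$, and also $s(G)<n/d+C$ if $d^{1+\beta}\ge n$.
\end{corollary}

Several ingredients of the proof are borrowed. Making an edge heavy when the random labels of its ends have a large sum is the device of~\cite{FGKP}. Splitting the vertices into a big set $B$ and a small set $S$, and correcting the weights in $B$ along the edges to $S$, comes from~\cite{Pasy,PW}. Letting a vertex alternate between two values set aside for it is the idea behind the algorithm of~\cite{KKP}. Przyby{\l}o~\cite{Pdense}, working with dense graphs, keeps two residue classes free of weights from $B$ in order to make room for $S$, and we use a variant of this.

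The main change concerns the set $S$. In~\cite{PW} its vertices are the two-valued ones, and they are distinguished using the edges inside $S$. There are too few of these edges to do this at once, so $S$ is cut into thirteen parts, whose ranges of weights must be separated from each other and from that of $B$. One then runs an ordered algorithm, with a special procedure for the last two vertices of certain components. We put the two-valued vertices in $B$ instead, where we can afford many more of them. A vertex of $S$ then has enough options \emph{whatever its current weight is}. So $S$ stays in one piece, its weights are never estimated, and its vertices are treated greedily in any order. A second change is to draw the labels without replacement within small groups. This removes the global bad events of~\cite{PW}, and with them the need for the asymmetric local lemma.

\section{Proof of the main results}

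\subsection{Preliminaries}

We write $\deg_U(v)$ for the number of neighbors of $v$ in a set $U$. Intervals are intervals of integers. We need two standard probabilistic tools.

\begin{lemma}[Chernoff--Hoeffding bound; see~\cite{PS,IK}]\label{lem:chernoff}
Let $p\in[0,1]$, and let $Y_1,\dots,Y_d$ be $\{0,1\}$-valued random variables with $\Pr(Y_i=1\text{ for all }i\in U)\le p^{|U|}$ for every $U\subseteq\{1,\dots,d\}$. Then $\Pr(\sum_iY_i\ge pd+x)\le e^{-2x^2/d}$ for all $x\ge0$.
\end{lemma}

The usual proof applies: for $\lambda\ge0$, expanding $\prod_i(1+(e^\lambda-1)Y_i)$ shows that $\mathbb E\,e^{\lambda\sum_iY_i}\le(1-p+pe^\lambda)^d$, which is the value for independent variables.

\begin{lemma}[Symmetric local lemma; see~\cite{AS}]\label{lem:LLL}
Suppose that each of finitely many events has probability at most $q$ and is mutually independent of all but at most $\Delta$ of the others. If $eq(\Delta+1)\le1$, then with positive probability none of them occurs.
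\end{lemma}

The next lemma spreads vertex weights over the residue classes modulo $m$.

\begin{lemma}\label{lem:residues}
Let $H$ be a graph on $N$ vertices, let $m$ be a positive integer, and let $a:V(H)\to\mathbb Z$. There is $g:E(H)\to\{0,\dots,m-1\}$ such that $\sigma=a+g^V$ has the following property: for every edge $uv$, fewer than $2N/m$ vertices $w\notin\{u,v\}$ satisfy $\sigma(w)\equiv\sigma(u)\pmod m$.
\end{lemma}

\begin{proof}
Call a pair of vertices \emph{bad} if their values of $\sigma$ are congruent modulo $m$, and choose $g$ with the fewest bad pairs. Fix an edge $uv$ and let its weight run through all $m$ values. This leaves $\sigma(u)-\sigma(v)$ unchanged, so only the $2(N-2)$ pairs $\{u,w\}$ and $\{v,w\}$ with $w\notin\{u,v\}$ are affected. Each of them is bad for exactly one of the $m$ values. Hence some value makes at most $2(N-2)/m$ of them bad, and by minimality so does $g(uv)$.
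\end{proof}

\subsection{Random levels through the local lemma}

Let $G$ be a $d$-regular graph on $n$ vertices. We assume that $d$ exceeds a suitable absolute constant; all $o(1)$ terms depend on $d$ alone and tend to $0$ as $d\to\infty$. Put
\[
D=\big\lceil2\sqrt{d\ln d}\,\big\rceil,\qquad
r=\Big\lfloor\tfrac18\sqrt{d/D}\Big\rfloor,\qquad
h=3d-30D,
\]
so that $r\to\infty$ and $d\ge64Dr^2$. Let
\[
L=\{i\in[0,3d):\ i\not\equiv0,1\pmod r\},\qquad m=\lceil n/|L|\rceil .
\]
Split $V(G)$ arbitrarily into \emph{groups} $V_0,\dots,V_{m-1}$, each of size at most $|L|$. We shall give every vertex $v$ a \emph{level} $\ell(v)\in L$, and then set
\[
B=\{v:\ell(v)<h\},\qquad S=\{v:\ell(v)\ge h\},\qquad P=\{v\in B:\ell(v)\equiv-1\pmod r\}.
\]
The vertices of $P$ will be the two-valued ones.

\begin{lemma}\label{lem:levels}
There is a map $\ell:V(G)\to L$, injective on each group, such that the following hold for every vertex $v$.
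\begin{enumerate}[\rm(i)]
\item For every interval $I\subseteq[0,3d)$, the number of neighbors of $v$ with level in $I$ differs from $|I|/3$ by at most $D$.
\item $\deg_P(v)\ge61Dr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Independently for each group, choose a uniformly random injection into $L$. For $A\subseteq L$, let $X_{v,A}$ count the neighbors of $v$ with level in $A$, and let $p=|A|/|L|$. Within a group the levels are drawn without replacement, so any $j$ given vertices all have levels in $A$ with probability at most $p^j$. Lemma~\ref{lem:chernoff}, applied to $A$ and to $L\setminus A$, gives
\[
\Pr\big(|X_{v,A}-pd|>D-2\big)\le2e^{-2(D-2)^2/d}\le2d^{-7}.
\]
Let $\cE_v$ be the event that this deviation occurs for one of the sets $A=L\cap I$, where $I\subseteq[0,3d)$ is an interval, or for $A=Q:=\{i\in[0,h):i\equiv-1\pmod r\}$. There are at most $5d^2$ such sets, so $\Pr(\cE_v)\le10d^{-5}$. The event $\cE_v$ is determined by the injections on the at most $d$ groups that meet $N(v)$, and each group meets at most $3d^2$ neighborhoods. Thus $\cE_v$ is mutually independent of all but at most $3d^3$ of the other events. By Lemma~\ref{lem:LLL} we can fix $\ell$ for which no $\cE_v$ occurs.

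It remains to compute the means. By periodicity, $|L\cap I|$ is within $2$ of $(1-2/r)|I|$ for every interval $I\subseteq[0,3d)$. Applying this to $I$ and to $[0,3d)$, we get
\[
\left|\frac{d\,|L\cap I|}{|L|}-\frac{|I|}3\right|
=\frac{\big|\,3d\,|L\cap I|-|I|\,|L|\,\big|}{3|L|}\le\frac{12d}{3|L|}\le2,
\]
which proves (i). For (ii), we have $|Q|=\lfloor h/r\rfloor$ and $D=o(d/r)$, so
\[
\deg_P(v)=X_{v,Q}\ge|Q|/3-D=(1-o(1))\,d/r\ge61Dr.\qedhere
\]
\end{proof}

\subsection{Assigning the weights}

Fix $\ell$ as in Lemma~\ref{lem:levels}. The vertices of $S$ are those with level in an interval of length $30D$, and each level is used at most once in each group. Hence
\begin{equation}\label{eq:S}
|S|\le30Dm,\qquad\text{and}\qquad 9D\le\deg_S(v)\le11D\quad\text{for all }v\in V(G).
\end{equation}
For $v\in B\cap V_j$ define the \emph{target}
\[
t(v)=m\big(\ell(v)+14D\big)+j .
\]
The targets are distinct, since $0\le j<m$ and $\ell$ is injective on $V_j$. Define the \emph{type} of an integer $y$ to be the residue of $\lfloor y/m\rfloor-14D$ modulo $r$. Adding $m$ to an integer increases its type by one. The type of $t(v)$ is $\ell(v)\bmod r$, so no target has type $0$ or $1$. Type $0$ will hold the second values of the vertices in $P$, and type $1$ will hold the weights of the vertices in $S$.

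We now weight the edges with integers from $[0,3m]$. Step 1 brings each vertex of $B$ to its target, Step 2 spreads the weights in $S$ modulo $m$, and Step 3 makes them distinct.

\paragraph{Step 1.}
Give an edge $uv$ inside $B$ weight $3m$ if $\ell(u)+\ell(v)\ge h$, and weight $0$ otherwise.

\begin{claim}\label{claim:B}
The edges between $B$ and $S$ can be given weights in $[m,2m]$ so that every $v\in B$ has weight $t(v)$.
\end{claim}

\begin{proof}
The edges of weight $3m$ at $v$ lead to the neighbors with level in $[h-\ell(v),h)$, an interval of length $\ell(v)$. By Lemma~\ref{lem:levels}(i), their total weight is within $3mD$ of $m\ell(v)$. So the amount still needed to reach $t(v)$ lies in $[11mD,18mD]$. The edges from $v$ to $S$ can supply any total in $[m\deg_S(v),2m\deg_S(v)]$, and by~\eqref{eq:S} this interval contains $[11mD,18mD]$. Different vertices of $B$ use different edges, so the choices do not interfere.
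\end{proof}

\paragraph{Step 2.}
Weight the edges inside $S$ by applying Lemma~\ref{lem:residues} to $H=G[S]$, with $a(v)$ the total weight of the edges from $v$ to $B$. This does not affect the vertices of $B$. By~\eqref{eq:S}, every vertex of $S$ has a neighbor in $S$, and $2|S|/m\le60D$. Allowing for that one neighbor, we obtain the following.

\begin{claim}\label{claim:S}
For each $v\in S$, at most $60D$ other vertices of $S$ have weight congruent to that of $v$ modulo $m$.
\end{claim}

\paragraph{Step 3.}
From now on each $u\in P$ will have weight $t(u)$ or $t(u)+m$. To \emph{switch} an edge $uv$ with $u\in P$ and $v\in S$ is to add $m$ to its weight if $u$ currently has weight $t(u)$, and to subtract $m$ otherwise. A switch moves $u$ to its other value, changes the weight of $v$ by $\pm m$, and affects no other vertex. In particular, Claim~\ref{claim:S} remains true.

Take the vertices $v\in S$ one at a time, in any order. Let $y$ be the current weight of $v$. Among the edges from $v$ to $P$, suppose that $b$ would go down when switched and $c$ would go up, so $b+c=\deg_P(v)$. By switching some of them, each at most once, we can give $v$ any of the weights
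\[
y-bm,\ \dots,\ y-m,\ y,\ y+m,\ \dots,\ y+cm .
\]
By Lemma~\ref{lem:levels}(ii) this list has more than $61Dr$ terms. Their types run cyclically through the residues modulo $r$, so at least $61D$ of them have type $1$. By Claim~\ref{claim:S}, at most $60D$ terms are weights of other vertices of $S$. We can therefore give $v$ a weight of type $1$ that no other vertex of $S$ has. Later turns do not change the weight of $v$.

\subsection{Proof of Theorem~\ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After Step 3, the vertices of $S$ have distinct weights of type $1$. The vertices $u\in P$ that end at $t(u)+m$ have distinct weights of type $0$. All other vertices are at their targets, which are distinct and have neither of these types. So all vertex weights are distinct.

An edge between $P$ and $S$ had weight in $[m,2m]$ and was switched at most once, during the turn of its end in $S$. Thus every edge weight lies in $[0,3m]$. Adding $1$ to every edge adds $d$ to every vertex, and so
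\[
s(G)\le3m+1<\frac nd\cdot\frac{3d}{|L|}+4 .
\]
Finally, $|L|$ is within $2$ of $3d(1-2/r)$, whence
\[
\frac{3d}{|L|}=1+\frac{2+o(1)}r=1+\big(16\sqrt2+o(1)\big)\Big(\frac{\ln d}d\Big)^{1/4},
\]
and $16\sqrt2<23$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:large} and~\ref{cor:all}]
Given $\beta<1/4$, choose $d_1\ge d_0$ such that $23(\ln d/d)^{1/4}\le d^{-\beta}$ for all $d\ge d_1$. For such $d$, Theorem~\ref{thm:main} gives $s(G)<n/d+n/d^{1+\beta}+4$. This implies both parts of Corollary~\ref{cor:large}.

For $2\le d<d_1$, apply Lemma~\ref{lem:residues} with $H=G$, $a=0$ and $m=2n$. For any distinct vertices $u,w$, the vertex $u$ has a neighbor $v\ne w$, so $g^V(u)\ne g^V(w)$. Adding $1$ to every edge shows that $s(G)\le2n$. Hence Corollary~\ref{cor:all} holds with $C=2d_1^{1+\beta}+5$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} gives $s(G)<n/d+27$ whenever $d\ge n^{4/5}\ln^{1/5}n$ and $d\ge d_0$, but it does not settle Conjecture~\ref{conj}. The exponent $1/4$ is the same as in~\cite{PW}, and here it has a short explanation. Leaving two types empty costs a proportion $2/r$ of the available vertex weights. In return, a vertex of $S$ has about $d/r$ edges to switch, and so about $d/r^2$ options of type $1$. These must outnumber its $O(D)$ competitors, which leads to $r$ of order $\sqrt{d/D}$. The constants $23$ and $4$ have not been optimized.

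\end{document}
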